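# A short proof of the Han–Liu theorem on uniformly perfect Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Liu characterized the uniformly Morse based spaces with uniformly perfect Morse boundary in two geometric ways, and showed that these spaces are Morse boundary rigid. We give a short proof of their theorem. Its two substantial implications reduce to a pigeonhole argument on three rays and to the triangle inequality for a visual metric. The two auxiliary facts about Morse geodesics that we need are proved in full.

## 1. Introduction

We prove the following theorem. The definitions, recalled in Section 2, are those of [HL].

**Theorem** (Han–Liu [HL, Theorem 1.1]). *For a nonempty proper geodesic metric space $X$, the following are equivalent.*

1. *$X$ is uniformly Morse based and $\partial_*X$ is uniformly perfect.*
2. *$X$ is Morse geodesically rich.*
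3. *$X$ is center-exhaustive.*

*Each of these conditions implies that $X$ is Morse boundary rigid.*

Han and Liu also assume that $\partial_*X$ has at least three points. We do not use this assumption.

**Earlier work.** For hyperbolic spaces, Shchur [S] introduced geodesic richness and deduced boundary rigidity from it. Healy and Hruska [HH, Proposition 6.1] proved a characterization of uniform perfectness by ideal triangles, which they attribute to Bourdon and Kleiner. Liang and Zhou [LZ] showed that richness, uniform perfectness and boundary rigidity are equivalent for proper geodesic hyperbolic spaces with a pole. Baik [B] studies partial analogues for sublinearly Morse boundaries.

The only proof of the theorem above that I know is the original one [HL, Section 4]. It proves four implications and then rigidity. It tracks nearest-point projections through a series of slim triangles, using two projection lemmas [HL, Lemmas 2.4 and 3.15] and the bound from [CCM] on the diameter of the set of coarse centers. Both (3)⇒(2) and (2)⇒(1) are divided into cases and auxiliary claims.

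**What is new.** The contribution is the proof. We prove the cycle (3)⇒(2)⇒(1)⇒(3) and rigidity without the projection lemmas, the bound on coarse centers, or the case distinctions.

- For (3)⇒(2), draw rays from the given point to the three vertices of an ideal triangle. Two of them pass near its center, and the side joining their ends is the required line.
- For (2)⇒(1), we choose the same line as Han and Liu. We then take its end that is farther from the given boundary point. The required lower bound becomes the triangle inequality.
- Rigidity follows by applying (2) twice. Deducing rigidity from richness is Shchur's idea. Here the first application provides the Morse gauge needed for the second.

The argument for (1)⇒(3) in [HL] is already short, and we keep it.

Section 3 contains the proof. It uses two lemmas which are essentially known, and which we prove in Section 4. Beyond the constructions needed to state the theorem, we quote only the Arzelà–Ascoli theorem and the stability of quasi-geodesics in $\mathbb R$. We do not discuss the separate application to boundary homeomorphisms in [HL, Theorem 1.4].

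## 2. Definitions and two lemmas

Write $\mathcal N_R(A)$ for the closed $R$-neighborhood of $A$. A *geodesic* is a segment (possibly a point), a ray or a line. A *$(\lambda,c)$-quasi-geodesic* is a map $\beta$ from a closed interval to $X$, not necessarily continuous, with
$$|s-t|/\lambda-c\le d(\beta(s),\beta(t))\le\lambda|s-t|+c .$$
A closed set $A$ is *$N$-Morse* if every $(\lambda,c)$-quasi-geodesic segment with endpoints in $A$ lies in $\mathcal N_{N(\lambda,c)}(A)$. The function $N$ is a *gauge*.

**The Morse boundary** [C]. The set $\partial_*X$ consists of the Morse rays modulo finite Hausdorff distance. The class of a ray is its *end*. Every $p\in\partial_*X$ is the end of a ray from any prescribed point of $X$. A quasi-isometry $f\colon X\to X$ induces a map $\partial f$, which sends the end of $\sigma$ to the end of a ray at finite Hausdorff distance from $f\circ\sigma$.

**Visual metrics** [CH, Theorem A and Sections 2–3]. Put $(a|b)_o=\frac12\big(d(o,a)+d(o,b)-d(a,b)\big)$. Let $X_o^{(M)}$ be the set of points joined to $o$ by an $M$-Morse geodesic. It is hyperbolic, with a constant depending only on $M$. Its boundary $\partial X_o^{(M)}$ consists of the sequences $(a_i)$ in $X_o^{(M)}$ with $(a_i|a_j)_o\to\infty$, where $(a_i)$ and $(b_j)$ are identified if $(a_i|b_j)_o\to\infty$.

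This boundary is regarded as a subset of $\partial_*X$: the class of $(a_n)$ is the end of any subsequential limit of $M$-Morse segments $[o,a_n]$. It carries a visual metric $\rho_{o,M}$ satisfying
$$\kappa\,e^{-\epsilon (p|q)_o}\le\rho_{o,M}(p,q)\le e^{-\epsilon (p|q)_o},\qquad (p|q)_o=\sup\,\liminf_{i,j\to\infty}(a_i|b_j)_o. \tag{V}$$
The supremum is over sequences representing $p$ and $q$. The constants $\kappa,\epsilon>0$ depend only on $M$.

**The conditions in the theorem** [HL, Section 3].

- $X$ is *uniformly Morse based* if there is a gauge $N$ such that an $N$-Morse ray starts at every point.
- $\partial_*X$ is *uniformly perfect* if it is nonempty and for each gauge $N$ there are a gauge $M$ and constants $S>1$, $r_0\in(0,1]$ with the following property. Whenever $o\in X$, $p$ is the end of an $N$-Morse ray from $o$, and $0<r\le r_0$, there is $q$ with $p,q\in\partial X_o^{(M)}$ and $r/S<\rho_{o,M}(p,q)\le r$.
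- $X$ is *Morse geodesically rich* if there are $N_0,C_0$ such that for each gauge $N$ there is $C_1$ with the following property. Whenever $x,y$ are joined by an $N$-Morse geodesic, some $N_0$-Morse line $\alpha$ satisfies $d(x,\alpha)<C_0$ and $|d(y,\alpha)-d(x,y)|<C_1$.
- $X$ is *center-exhaustive* if there are $N_0,K$ with the following property. Every point is within $K$ of all three sides of a triangle with distinct vertices $p_1,p_2,p_3\in\partial_*X$, such that every line joining two of these vertices is $N_0$-Morse.
- $X$ is *Morse boundary rigid* if every quasi-isometry $f\colon X\to X$ with $\partial f=\mathrm{id}$ satisfies $\sup_x d(x,f(x))<\infty$.

**Convention.** In each proof, a constant or gauge is *uniform* if it depends only on the constants and gauges fixed in that proof. In particular, it does not depend on the points, the geodesics or the scale. A set lies *near* $A$ if it lies in $\mathcal N_R(A)$ for a uniform $R$. Finitely many gauges can always be replaced by their maximum.

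For a ray $\sigma$ from $y$, the triangle inequality gives
$$d\big(x,\sigma(d(x,y))\big)\le 2\,d(x,\sigma). \tag{E}$$
In particular, a ray lying in a bounded neighborhood of $\sigma$ is at finite Hausdorff distance from $\sigma$.

**Lemma 1.** *Let $\gamma_1,\gamma_2$ be $N$-Morse geodesics, possibly equal, that pass within $D$ of a common point. Put $A=\gamma_1\cup\gamma_2$. Let $\beta$ be a $(\lambda,c)$-quasi-geodesic that lies in some bounded neighborhood of $A$, and whose endpoints in $X$, if any, lie in $\mathcal N_D(A)$. Then:*

*(a) $\beta\subset\mathcal N_R(A)$, where $R=R(N,D,\lambda,c)$;*

*(b) if $\beta$ is a geodesic, it is $N'$-Morse, where $N'=N'(N,D)$.*

This repackages standard facts about Morse triangles from [C, Section 2] and [CCM, Section 2]. It applies to any geodesic joining points or ends of $\gamma_1$ and $\gamma_2$.

In particular, subgeodesics of an $N$-Morse geodesic are Morse with a gauge $M$ depending only on $N$. We use this freely. Applying it to the initial segments of a ray shows that
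$$\text{the end of every $N$-Morse ray from $o$ lies in }\partial X_o^{(M)}. \tag{$*$}$$

**Lemma 2.** *For each gauge $M$ there are a gauge $M'$ and a constant $B\ge1$ such that the following holds for all $o\in X$. Any distinct $p,q\in\partial X_o^{(M)}$ are joined by a line. Every such line $\alpha$ is $M'$-Morse and satisfies*
$$B^{-1}e^{-\epsilon\, d(o,\alpha)}\le\rho_{o,M}(p,q)\le B\,e^{-\epsilon\, d(o,\alpha)}.$$

In terms of Gromov products, this estimate is [L2, Lemma 2.16].

## 3. Proof of the theorem

### (3)⇒(2)

Fix $N_0,K$ as in (3), and fix a gauge $N$. Let $x,y$ be joined by an $N$-Morse geodesic $\gamma$. Take an ideal triangle with vertices $p_1,p_2,p_3$ whose sides $\alpha_{ij}$ are $N_0$-Morse and pass within $K$ of $x$. Let $\sigma_i$ be a ray from $y$ to $p_i$. These rays are uniformly Morse, by Lemma 1(b) for $\gamma\cup\alpha_{ij}$.

By Lemma 1(a), $\alpha_{ij}$ lies near $\sigma_i\cup\sigma_j$. So there is a uniform $R$ with $d(x,\sigma_i\cup\sigma_j)\le R$ for all $i\ne j$. Hence at most one of the three rays is farther than $R$ from $x$. Say $\sigma_1$ and $\sigma_2$ pass within $R$ of $x$.

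Put $t=d(x,y)$. By (E), the tails $\sigma_1[t,\infty)$ and $\sigma_2[t,\infty)$ both start within $2R$ of $x$. By Lemma 1(a), $\alpha_{12}$ lies within a uniform distance $R'$ of their union. Both tails stay at distance at least $t$ from $y$, so
$$t-R'\le d(y,\alpha_{12})\le t+K.$$
This proves (2), with the same $N_0$, with $C_0=K+1$ and with $C_1=K+R'+1$. ∎

### (2)⇒(1)

Fix $N_0,C_0$ as in (2). Taking $y=x$ shows that every point $x$ is within $C_0$ of an $N_0$-Morse line. By Lemma 1(b), a ray from $x$ to an end of this line is uniformly Morse. So $X$ is uniformly Morse based.

Now fix a gauge $N$ as well. Let $\sigma$ be an $N$-Morse ray from $o$ to $p$, and let $t\ge0$. The segment $\sigma[0,t]$ is uniformly Morse. So (2) gives an $N_0$-Morse line $\alpha$ with
$$d(\sigma(t),\alpha)<C_0,\qquad |d(o,\alpha)-t|<C_1,$$
where $C_1$ is uniform. Let $q,q'$ be its ends. By Lemma 1(b) for $\sigma\cup\alpha$, rays from $o$ to $p,q,q'$ are uniformly Morse. By $(*)$, we have $p,q,q'\in\partial X_o^{(M)}$ for a uniform $M$.

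Write $\rho=\rho_{o,M}$, and label the ends so that $\rho(p,q)\ge\rho(p,q')$. The triangle inequality and Lemma 2 give
$$\rho(p,q)\ge\tfrac12\rho(q,q')\ge\tfrac1{2B}\,e^{-\epsilon(t+C_1)}.$$
In particular, $q\neq p$. By Lemma 1(a), a line from $p$ to $q$ lies within a uniform distance $R$ of $\sigma[t,\infty)\cup\alpha$. This set is at distance at least $t-C_1$ from $o$, so Lemma 2 gives
$$\rho(p,q)\le B\,e^{-\epsilon(t-C_1-R)}.$$

Thus $T^{-1}e^{-\epsilon t}<\rho(p,q)\le Te^{-\epsilon t}$ for a uniform $T>1$. Given $r\in(0,1]$, choose $t$ with $Te^{-\epsilon t}=r$. This proves uniform perfectness, with $S=T^2$ and $r_0=1$. ∎

### (1)⇒(3)

Fix a gauge $N$ such that an $N$-Morse ray starts at every point. Let $M,S,r_0$ be given by uniform perfectness for $N$. Given $o\in X$, let $p$ be the end of an $N$-Morse ray from $o$, and write $\rho=\rho_{o,M}$. Choose $q_1,q_2\in\partial X_o^{(M)}$ with
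$$\frac{r_0}{S}<\rho(p,q_1),\qquad \frac{r_0}{2S^2}<\rho(p,q_2)\le\frac{r_0}{2S}.$$
All three distances between $p,q_1,q_2$ then exceed $r_0/(2S^2)$. By Lemma 2, these points are pairwise joined by lines. Every such line is $M'$-Morse and passes within $\epsilon^{-1}\log(2BS^2/r_0)$ of $o$. ∎

### (2) implies rigidity

Fix $N_0,C_0$ as in (2), and fix $\lambda,c$. Let $f$ be a $(\lambda,c)$-quasi-isometry with $\partial f=\mathrm{id}$. If $\alpha$ is an $N_0$-Morse line, then $f\circ\alpha$ is a $(\lambda,c)$-quasi-geodesic in a bounded neighborhood of $\alpha$. By Lemma 1(a), it lies near $\alpha$. So there is a uniform $R$ such that, for every $x\in X$ and every $N_0$-Morse line $\alpha$,
$$d(x,\alpha)<C_0\quad\Longrightarrow\quad d(f(x),\alpha)\le R. \tag{$\dagger$}$$

Let $x\in X$. By (2), some $N_0$-Morse line $\alpha$ has $d(x,\alpha)<C_0$. By $(\dagger)$ and Lemma 1(b), a segment $[x,f(x)]$ is uniformly Morse. We can therefore apply (2) again, with $y=f(x)$ and a uniform $C_1$. The resulting line $\alpha'$ is also subject to $(\dagger)$, so
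$$d(x,f(x))<d(f(x),\alpha')+C_1\le R+C_1.$$
The bound is independent of $x$. ∎

**Remark.** Theorems 1.2 and 1.3 of [HL] follow as they do there. Any three distinct points of $\partial_*X$ span a Morse triangle, by $(*)$ and Lemma 2. If $X$ is cocompact, the translates of this triangle verify (3). This applies to every finitely generated group that has nonempty Morse boundary and is not virtually cyclic, since its Morse boundary is then infinite [L1, Corollary 5.8].

## 4. Proofs of the lemmas

### Proof of Lemma 1

In this proof, uniform gauges depend only on $N$ and $D$. Uniform constants may also depend on the constants of the quasi-geodesic under consideration.

We use a standard construction; compare [C, Lemma 2.2] and [CH, Lemma 3.3]. Given a $(\lambda,c)$-quasi-geodesic $\eta$ and a point $z$, choose $m=\eta(s)$ with $d(z,m)\le d(z,\eta)+1$. Call $[z,m]$ a *perpendicular* with *foot* $m$. For $u\in[z,m]$ and $v\in\eta$,
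$$d(z,u)+d(u,m)\le d(z,v)+1\le d(z,u)+d(u,v)+1.$$
Hence $d(u,m)\le d(u,v)+1$, and so $d(u,m)+d(m,v)\le3d(u,v)+2$. It follows that $[z,m]$, followed by either of the two parts into which $s$ divides $\eta$, is a $(3\lambda,c+1)$-quasi-geodesic.

*Step 1: part (a) for segments.* The union of two uniformly Morse sets with a common point $z$ is uniformly Morse. Indeed, let $\eta$ have its endpoints in the union, and drop a perpendicular from $z$. The two resulting quasi-geodesics cover $\eta$, and each has both endpoints in one of the two sets.

Each $\mathcal N_D(\gamma_i)$ is uniformly Morse, because moving the endpoints of a quasi-geodesic by at most $D$ only replaces $c$ by $c+2D$. These two sets meet, so their union $\mathcal N_D(A)$ is uniformly Morse. This proves (a) for segments.

*Step 2: part (a) for rays and lines.* Suppose $\beta\subset\mathcal N_H(A)$, where $H$ need not be uniform. At each infinite end of $\beta$, choose a point of $A$ within $H$ of $\beta(\pm n)$ and drop a perpendicular from it to $\beta$. The perpendicular has length at most $H+1$. Its foot is within $2H+1$ of $\beta(\pm n)$, so the parameter of the foot tends to $\pm\infty$ with $n$. Replace the part of $\beta$ beyond each foot by the corresponding perpendicular, and call the result $\beta_n$.

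For large $n$, the path $\beta_n$ is a $(3\lambda,c+1)$-quasi-geodesic. Only the lower bound for two points on different perpendiculars remains to be checked. If the parameters of the feet differ by $\ell$, such points have parameter difference at most $\ell+2H+2$ and distance at least $\ell/\lambda-c-2H-2$. This suffices once $\ell$ is large.

The endpoints of $\beta_n$ lie in $\mathcal N_D(A)$, so $\beta_n$ lies near $A$ by Step 1. Every point of $\beta$ lies on $\beta_n$ for large $n$. This proves (a).

*Step 3: part (b).* Put $R=R(N,D,1,0)$. First consider a geodesic segment $\zeta$ with both endpoints in the same set $\mathcal N_R(\gamma_i)$. Let $\eta$ be a quasi-geodesic with endpoints $u,v\in\zeta$. By (a) for $\gamma_i$ alone, $\zeta$ lies near $\gamma_i$, and then so does $\eta$.

A nearest-point map to $\gamma_i$ therefore moves the points of $\eta$ and of $[u,v]\subset\zeta$ a uniformly bounded distance. It turns these paths into two quasi-geodesics in the interval $\gamma_i$, with uniform constants and the same endpoints. A quasi-geodesic in $\mathbb R$ is at bounded Hausdorff distance from the interval between its endpoints, with a bound depending only on its constants [BH, Theorem III.H.1.7]. Hence $\eta$ lies near $[u,v]$, and $\zeta$ is uniformly Morse.

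Now let $\zeta$ be any subsegment of the geodesic $\beta$. By (a), it is covered by the closed sets $\mathcal N_R(\gamma_1)$ and $\mathcal N_R(\gamma_2)$. If one of them contains both endpoints, we have just shown that $\zeta$ is uniformly Morse. Otherwise, by connectedness, some point of $\zeta$ lies in both sets. This point cuts $\zeta$ into two segments of the kind just treated, and their union is uniformly Morse by Step 1.

So all subsegments of $\beta$ have a common uniform gauge, which is then a gauge for $\beta$. ∎

### Proof of Lemma 2

Here "uniform" means depending only on $M$. Convergence of geodesics is uniform on compact sets. If $\gamma_n\to\gamma$ and $z_n\to z$, then $d(z_n,\gamma_n)\to d(z,\gamma)$.

Take any sequences $(a_n),(b_n)$ in $X_o^{(M)}$ representing $p,q$. Put $h=\liminf_{i,j}(a_i|b_j)_o$, which is finite because $p\ne q$. Pass to subsequences so that $(a_n|b_n)_o\to h$, and so that $M$-Morse segments $\sigma_n=[o,a_n]$ and $\tau_n=[o,b_n]$ converge to rays $\sigma$ and $\tau$. These rays end at $p$ and $q$.

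By Lemma 1, a segment $\beta_n=[a_n,b_n]$ is uniformly Morse and lies in $\mathcal N_R(\sigma_n\cup\tau_n)$ for a uniform $R$. By connectedness, it contains a point $w_n$ within $R$ of both $\sigma_n$ and $\tau_n$. Thus
$$d(o,w_n)+d(w_n,a_n)\le d(o,a_n)+2R,$$
and likewise for $b_n$. Adding these gives the last of the inequalities
$$(a_n|b_n)_o\le d(o,\beta_n)\le d(o,w_n)\le(a_n|b_n)_o+2R.$$
The first follows from the triangle inequality.

In particular, the $w_n$ are bounded. Parametrize $\beta_n$ so that $\beta_n(0)=w_n$. By Arzelà–Ascoli, a subsequence converges to a line $\beta$, and
$$h\le d(o,\beta)\le h+2R.$$

By Lemma 1(a), the two halves of $\beta_n$ lie near $\sigma_n$ and $\tau_n$ respectively. So the halves of $\beta$ lie near $\sigma$ and $\tau$, and $\beta$ joins $p$ to $q$ by (E).

The line $\beta$ is uniformly Morse. Indeed, a quasi-geodesic segment with endpoints on $\beta$ has its endpoints within $1$ of $\beta_n$ for large $n$. Apply Lemma 1(a) with $A=\beta_n$, and let $n\to\infty$.

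Finally, let $\alpha$ be any line joining $p$ to $q$. By Lemma 1(b) with $A=\beta$, it is uniformly Morse. By Lemma 1(a), each of $\alpha,\beta$ lies near the other. Hence $|d(o,\alpha)-h|$ is uniformly bounded. Taking the supremum over representing sequences gives the same bound for $|d(o,\alpha)-(p|q)_o|$. The estimate now follows from (V). ∎
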